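\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Thm}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{Maincorollary}[Maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
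\newcommand{\eps}{\varepsilon}
\newcommand{\tot}{\boldsymbol{\varphi}}

\begin{document}

\title{A Structure Theorem for Unions of Level Sets\\ of Multiplicative Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bergelson, Ku\l aga-Przymus, Lema\'nczyk and Richter split every positive density level set of a multiplicative function $f$ into a rational part and a Gowers uniform part. We extend this decomposition to the sets $E(f,K)=\{n:f(n)\in K\}$, under necessary and sufficient conditions. A set is called \emph{weakly rational} if on each interval $[N]$ it is close, in the Gowers norms, to a function of boundedly many residue classes and subintervals.
\begin{Thm}
Given $f$, the sets $E(f,K)$ are weakly rational for all $K$ if and only if $f$ takes $o(N)$ values on $[N]$.
\end{Thm}
\begin{Thm}
Given $K$, the sets $E(f,K)$ are weakly rational uniformly in $f$ if and only if the dilates of $K$ do not shatter multiplicative cubes of every dimension.
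\end{Thm}
\noindent
The first theorem covers the preimage of any set under Euler's function, and the second covers every semialgebraic $K$. When $K$ is an arc of the unit circle we compute the rational part explicitly, which solves a problem posed by the same authors. For all these sets, divisibility is equivalent to polynomial multiple recurrence on average.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies the additive structure of sets of integers that are defined by a condition on the value of a multiplicative function.

We multiply elements of $\C^r$ coordinatewise, and call $f\colon\N\to\C^r$ \emph{multiplicative} if each of its coordinates is multiplicative. For $K\subset\C^r$ put
\[
E(f,K):=\{n\in\N: f(n)\in K\}.
\]
The sets $E(f,z):=E(f,\{z\})$ are the \emph{level sets} of $f$. We write $[N]=\{1,\dots,N\}$, $\E_{n\le N}=\frac1N\sum_{n=1}^N$ and $e(x)=e^{2\pi ix}$. Density and upper density are denoted by $d$ and $\overline d$.

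A bounded function $F$ on $\N$ is \emph{Besicovitch rationally almost periodic} if it is a limit of periodic functions in the seminorm $\|F\|_B=\limsup_N\E_{n\le N}|F(n)|$. It is \emph{uniform} if its Gowers norms $\|F\|_{U^s[N]}$ tend to $0$ as $N\to\infty$, for every $s$. Our starting point is the following result of Bergelson, Ku\l aga-Przymus, Lema\'nczyk and Richter.

\begin{Theorem}[{\cite[Theorem A]{BKLR1}}]\label{thm:old}
Let $f\colon\N\to\C$ be multiplicative and suppose that $E=E(f,z)$ has positive density. Then there is a level set $R\supset E$ of a Besicovitch rationally almost periodic multiplicative function such that $1_E-\frac{d(E)}{d(R)}1_R$ is uniform.
\end{Theorem}

The remark closing Section 4 of \cite{BKLR1} asks for an analogue in which the point $z$ is replaced by an arc. More generally, one can ask for which $f$ and $K$ the set $E(f,K)$ has such a decomposition. Some restriction is needed, since every subset of $\N$ has the form $E(f,K)$ when $f$ is injective.

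Several partial results are known. Frantzikinakis and Host proved a structure theorem for bounded multiplicative functions \cite{FH1}, and obtained the uniformity of sets defined by $\omega(n)$, $\Omega(n)$ and other functions with aperiodic powers \cite{FH2}. In \cite{BKLR2}, K\'atai's orthogonality criterion is extended to $E(f,K)$ in two situations. In the first, $K$ is arbitrary and $f$ has a concentration point, that is, $\sum_{f(p)=z}1/p=\infty$ for some $z$. In the second, $|f|\le1$, $\|f\|_B>0$, and $K$ is a polar rectangle or has negligible boundary. Related results for multiplicative dynamical systems, chiefly finitely generated ones, are due to Bergelson and Richter \cite{BR} and to Frantzikinakis \cite{Fr}.

We will determine exactly which $f$ work for every $K$, and exactly which $K$ work uniformly for every $f$. The structured part must be allowed to depend on $n/N$ and on $N$, as is shown by $f(n)=n^{i}$ with $K$ an arc. This leads to the next definition. Let $\widehat\Z$ be the ring of profinite integers, and give $\X=\widehat\Z\times(0,1]$ the product of Haar measure and Lebesgue measure.

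\begin{Definition}\label{def:wr}
A \emph{step function of level $Q$} is a function $\gamma\colon\X\to[0,1]$ that is constant on each cell $(a+Q\widehat\Z)\times(\frac{b-1}Q,\frac bQ]$. For $n\in[N]$ put $\gamma^{[N]}(n)=\gamma(n,n/N)$.

A family $\cE$ of subsets of $\N$ is \emph{weakly rational} if for all $s\ge2$ and $\eps>0$ there is a $Q$ with the following property: for every $E\in\cE$ and every $N$, some step function $\gamma$ of level $Q$ satisfies
\[
\|1_E-\gamma^{[N]}\|_{U^s[N]}\le\eps .
\]
A set $E$ is weakly rational if the family $\{E\}$ is.
\end{Definition}

\begin{Maintheorem}[Structure theorem for unions of level sets]\label{thm:A}
For a multiplicative function $f\colon\N\to\C^r$ the following are equivalent:
\begin{enumerate}
\item[(i)] $|f([N])|=o(N)$;
\item[(ii)] the family $\{E(f,K):K\subset\C^r\}$ is weakly rational;
\item[(iii)] $\E_{n\le N}1_{E(f,K)}(n)e(n\theta)\to0$ for every $K\subset\C^r$ and every irrational $\theta$.
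\end{enumerate}
Moreover, these conditions hold if for some $K\subset(\C\setminus\{0\})^r$ the set $E(f,K)$ has positive upper logarithmic density and $|K\cap f([N])|=o(N)$.
\end{Maintheorem}

By the last sentence, the single level set of Theorem~\ref{thm:old} may be replaced by a union of non-zero level sets of which only $o(N)$ meet $[N]$. The example $f(n)=n$ shows that $o(N)$ cannot be relaxed to $cN$.

\begin{Example}
Euler's function $\tot$ and the sum of divisors function $\boldsymbol\sigma$ satisfy (i). Indeed, for fixed $k$ they are divisible by $2^k$ at almost all $n$, and they are at most $MN$ at all but $O(N/M)$ integers $n\le N$. So $\{n:\tot(n)\in K\}$ is weakly rational for every $K\subset\N$. Neither function has a concentration point.
\end{Example}

Next we fix $K$ and let $f$ vary.

\begin{Definition}
A set $K\subset\C^r$ \emph{shatters a $k$-cube} if there are $x_1,\dots,x_k\in\C^r$ such that every subset of $\{0,1\}^k$ has the form $\{\omega: t\,x_1^{\omega_1}\cdots x_k^{\omega_k}\in K\}$ for some $t\in\C^r$.
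\end{Definition}

\begin{Maintheorem}[Dichotomy theorem for target sets]\label{thm:B}
For $K\subset\C^r$ the following are equivalent:
\begin{enumerate}
\item[(i)] for some $k$, the set $K$ shatters no $k$-cube;
\item[(ii)] the family $\{E(f,K): f\colon\N\to\C^r\text{ multiplicative}\}$ is weakly rational;
\item[(iii)] $\sup_f|\E_{n\le N}1_{E(f,K)}(n)e(n\theta)|\to0$ for some irrational $\theta$.
\end{enumerate}
If they fail, then for each $N$ the set $E(f,K)$ can be prescribed arbitrarily on the integers $n\le N$ that have a prime factor greater than $\sqrt N$.
\end{Maintheorem}

\begin{Example}
Condition (i) holds if the sets $\{z:tz\in K\}$, $t\in\C^r$, form a family of finite Vapnik--Chervonenkis dimension. This is the case when $K$ is semialgebraic or, more generally, definable in an o-minimal expansion of the real field \cite[Chapter 5]{vdD}. Thus points, arcs, discs and half-planes are covered. So are sets such as $\{n:|f_1(n)+f_2(n)|<|f_3(n)|\}$, with no assumption on the multiplicative functions $f_1,f_2,f_3$.
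\end{Example}

The structured part in Theorem~\ref{thm:old} has two further features: it is almost periodic, and it is itself a function of $f$. Both have general counterparts. Call a sequence of functions $\rho_j\colon[N_j]\to[0,1]$ \emph{locally rational} if for every $\eps>0$ there is a $Q$ such that, for all large $j$, some step function $\gamma$ of level $Q$ satisfies $\E_{n\le N_j}|\rho_j-\gamma^{[N_j]}|\le\eps$. A function on $\N$ is locally rational if the sequence of its restrictions to $[N]$ is.

\begin{Maintheorem}\label{thm:C}
Let $f\colon\N\to\C^r$ be multiplicative and let $E=E(f,K)$ be weakly rational.
\begin{enumerate}
\item[(a)] If $d(E\cap P)$ exists for every arithmetic progression $P$, then $1_E-\rho$ is uniform for some Besicovitch rationally almost periodic $\rho\colon\N\to[0,1]$.
\item[(b)] There is a set $\mathcal N\subset\N$ of logarithmic density $1$, depending only on $f$, with the following property. Every infinite subset of $\mathcal N$ contains a sequence $N_j\to\infty$ for which there are $\Phi_j\colon\C^r\to[0,1]$ such that the sequence $\Phi_j\circ f|_{[N_j]}$ is locally rational and $\|1_E-\Phi_j\circ f\|_{U^s[N_j]}\to0$ for all $s$.
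\end{enumerate}
\end{Maintheorem}

For arcs the structured part is explicit, and no scales are excluded. A function is \emph{aperiodic} if it has mean zero on every arithmetic progression. An arc $I$ of the unit circle $S^1$ may contain either endpoint and may be a single point. We write $|I|$ for its normalized length.

\begin{Maintheorem}\label{thm:D}
Let $f\colon\N\to S^1$ be multiplicative, let $I$ be an arc and let $E=E(f,I)$.
\begin{enumerate}
\item[(a)] If $f^k$ is aperiodic for every $k\ge1$, then $1_E-|I|$ is uniform.
\item[(b)] Otherwise, let $k\ge1$ be least such that $f^k$ is not aperiodic. Then $\rho=\frac1k\sum_{\zeta^k=1}1_I(\zeta f)$ is locally rational and $1_E-\rho$ is uniform. If $|I|<1/k$, then $\rho=\frac1k1_R$, where $R=E(f^k,\{z^k:z\in I\})\supset E$.
\end{enumerate}
\end{Maintheorem}

Part (a) is essentially contained in \cite{FH2}. Part (b) answers the question of \cite{BKLR1}, and for one-point arcs it gives back Theorem~\ref{thm:old} (Remark~\ref{rem:recover}). Finally, the recurrence criterion of \cite[Corollary B]{BKLR1} extends to all the sets above.

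\begin{Maincorollary}\label{cor:E}
Let $E$ be weakly rational and let $h\in\N\cup\{0\}$. The following are equivalent:
\begin{itemize}
\item $\overline d((E-h)\cap u\N)>0$ for all $u\in\N$;
\item for every invertible measure preserving system $(X,\mathcal B,\mu,T)$, every $A\in\mathcal B$ with $\mu(A)>0$ and all $p_1,\dots,p_\ell\in\Z[x]$ vanishing at $0$,
\[
\limsup_{N\to\infty}\E_{n\le N}1_{E-h}(n)\,\mu\big(A\cap T^{-p_1(n)}A\cap\dots\cap T^{-p_\ell(n)}A\big)>0 .
\]
\end{itemize}
The same equivalence holds with lower density and $\liminf$.
\end{Maincorollary}

\begin{Remark}
The results are qualitative, and all averages are normalized by $N$. They say nothing about an individual level set of density zero, which may be an arbitrary set of primes; see however Corollary~\ref{cor:ud}. The necessity in Theorem~\ref{thm:B} refers to uniformity in $f$. In Theorem~\ref{thm:C}(b) no claim is made for scales outside $\mathcal N$.
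\end{Remark}

Theorems \ref{thm:A} and \ref{thm:B} both follow from one criterion. As in the method of Daboussi and K\'atai \cite{DD,Ka} (see also \cite{BSZ}), we write $n=am$ and let $a$ vary; as in \cite{BR}, we compare multipliers $a$ of nearly equal size. We replace the usual Cauchy--Schwarz step by a counting argument. For most tuples $(a_i)$ the dilates $\psi(a_im)$ of an irrational nilsequence behave like independent random variables, so they cannot correlate with $(1_E(a_im))_i$ if this vector takes subexponentially many values. The use of many dilates to force equidistribution goes back to Green and Tao \cite{GT3}. The pattern count in Section~\ref{sec:B} is a form of the Sauer--Shelah lemma for higher arity, cf.\ \cite{CPT}.

\paragraph{Structure of the paper:}
Section~\ref{sec:prelim} collects the tools we need from higher order Fourier analysis. The criterion is proved in Section~\ref{sec:crit}, and Theorems \ref{thm:A} and \ref{thm:B} are derived from it in Sections \ref{sec:A} and \ref{sec:B}. Section~\ref{sec:rat} contains the proofs of Theorems \ref{thm:C} and \ref{thm:D}, and Section~\ref{sec:app} contains the applications.

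\section{Preliminaries}\label{sec:prelim}

\subsection{Gowers norms}

For $F\colon[N]\to\C$, extended by zero to $\Z$, put
\[
\|F\|_{U^s[N]}^{2^s}=\frac1{\kappa_{s,N}}\sum_{n\in\Z,\ \mathbf h\in\Z^s}\ \prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}F(n+\omega\cdot\mathbf h).
\]
Here $\mathcal C$ is complex conjugation, and $\kappa_{s,N}\asymp_sN^{s+1}$ is chosen so that $1_{[N]}$ has norm $1$. For $|F|\le1$ and $s\ge2$ we use two standard facts.
\begin{enumerate}
\item[(G1)] $\|F\|_{U^s[N]}^{2^s}\ll_s\E_{n\le N}|F(n)|$.
\item[(G2)] If $\|F\|_{U^s[N]}$ is small enough in terms of $s$ and $\eps$, then $|\sum_{n\in P}F(n)e(p(n))|\le\eps N$ for every progression $P\subset[N]$ and every real polynomial $p$ of degree less than $s$.
\end{enumerate}
Let $\cE$ be weakly rational and let $p$ have an irrational non-constant coefficient. By (G2) and Weyl's theorem on each cell,
\begin{equation}\label{eq:weyl}
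\sup_{E\in\cE}\big|\E_{n\le N}1_E(n)e(p(n))\big|\to0 .
\end{equation}
This proves (ii)$\Rightarrow$(iii) in Theorems \ref{thm:A} and \ref{thm:B}.

\subsection{Nilsequences}

We use the terminology of \cite{GT1} for filtered nilmanifolds $G/\Gamma$, their complexity, and polynomial sequences $g\colon\Z\to G$. A \emph{horizontal character} is a continuous homomorphism $\xi\colon G\to\R$ with $\xi(\Gamma)\subset\Z$. If the filtration has degree at most $s$, then $\xi\circ g(n)=\sum_{i\le s}\alpha_i\binom ni$ is a real polynomial, and we put
\[
\|\xi\circ g\|_{C^\infty[N]}=\max_{1\le i\le s}N^i\|\alpha_i\|_{\R/\Z}.
\]

A \emph{virtual nilsequence} of degree $\le s$ and complexity $\le M$ at scale $N$ is a function
\[
n\mapsto\Phi(g(n)\Gamma,\ n\bmod q,\ n/N),\qquad n\in[N],
\]
where $G/\Gamma$ has degree $\le s$ and complexity $\le M$, and both $q$ and the Lipschitz norm of $\Phi$ are at most $M$. We call it \emph{balanced} if $|\Phi|\le1$, $\Phi$ is real, and $\int_{G/\Gamma}\Phi(x,z,t)\,dx=0$ for all $z,t$.

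We need only one property of the $(A,N)$-\emph{irrational} sequences of \cite[Appendix A]{GT1}. If $\xi\ne0$ is a horizontal character and $A$ is large enough in terms of $\xi$, then every $(A,N)$-irrational $g$ satisfies
\begin{equation}\label{eq:irr}
\|\xi\circ g\|_{C^\infty[N]}\ge A .
\end{equation}
Indeed, let $i$ be the largest index such that $\xi$ does not vanish on $G_{(i)}$. Then $\xi|_{G_{(i)}}$ is an $i$-horizontal character, and its value on the $i$-th Taylor coefficient of $g$ is $\alpha_i$. The definition of irrationality gives $\|\alpha_i\|_{\R/\Z}\ge A/N^i$.

The following arithmetic regularity lemma rests on the inverse theorem of \cite{GTZ2}.

\begin{Theorem}[{\cite[Theorem 1.2]{GT1}}]\label{thm:reg}
Let $s\ge1$, $\eps>0$, and let $\mathcal F$ be an increasing function with $\mathcal F(M)\ge M$. There is an integer $M_0$ such that every $F\colon[N]\to[0,1]$ is, for some $M\le M_0$, a sum $F_{\rm nil}+F_{\rm sml}+F_{\rm unf}$ of $[-1,1]$-valued functions with the following properties. The function $F_{\rm nil}$ is a $[0,1]$-valued, $(\mathcal F(M),N)$-irrational virtual nilsequence of degree $\le s$ and complexity $\le M$ at scale $N$, and
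\[
\E_{n\le N}|F_{\rm sml}|^2\le\eps^2,\qquad\|F_{\rm unf}\|_{U^{s+1}[N]}\le1/\mathcal F(M).
\]
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 2.9]{GT2}}]\label{thm:leib}
Given $G/\Gamma$ and $\delta>0$, there are a constant $A_0$ and a finite set $\Xi$ of non-zero horizontal characters with the following property. If a polynomial sequence $g$ satisfies $\|\xi\circ g\|_{C^\infty[N]}>A_0$ for all $\xi\in\Xi$, then
\[
\Big|\E_{n\le N}\Theta(g(n)\Gamma)-\int\Theta\Big|\le\delta\|\Theta\|_{\rm Lip}
\]
for all Lipschitz functions $\Theta$ on $G/\Gamma$.
\end{Theorem}

\begin{Theorem}[{\cite[Appendix G]{GTZ1}}]\label{thm:conv}
If $|F|\le1$ and $\|F\|_{U^{s+1}[N]}$ is small enough in terms of $s\ge1$, $M$ and $\eps$, then $|\E_{n\le N}F\psi|\le\eps$ for every virtual nilsequence $\psi$ of degree $\le s$ and complexity $\le M$ at scale $N$.
\end{Theorem}

The cited result concerns ordinary nilsequences. The version above follows by Fourier approximation of $\Phi$ in its last two variables, because linear phases do not change the $U^{s+1}$ norm.

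\section{A criterion for weak rationality}\label{sec:crit}

\subsection{Boxes and patterns}

\begin{Definition}
A $k$-dimensional $(\eps,H)$-\emph{box} is a tuple $\bC=(C_1,\dots,C_k;B)$, where $B\subset\N$ is a non-empty periodic set and the finite sets $C_h\subset\N$ satisfy
\[
|C_h|\ge H,\qquad\prod_h\max C_h\le(1+\eps)\prod_h\min C_h .
\]
We let $\nu_{\bC}(n)$ be the probability that $n\in c_1\cdots c_kB$, where the $c_h\in C_h$ are independent and uniformly distributed. This is a periodic function of $n$.

An $\ell$-\emph{grid} in $\bC$ is a tuple $\ba=(a_{\bi})_{\bi\in[\ell]^k}$ of the form $a_{\bi}=c_{1,i_1}\cdots c_{k,i_k}$ with $c_{h,i}\in C_h$. The set of \emph{patterns} of $E\subset\N$ on $\ba$ is
\[
V(E,\ba)=\big\{(1_E(a_{\bi}m))_{\bi\in[\ell]^k}:m\in B\big\}.
\]
\end{Definition}

\begin{Proposition}\label{prop:crit}
Let $\cE$ be a non-empty family of subsets of $\N$. Suppose that for every $\eps\in(0,1)$ there are $k,\ell\in\N$ such that, for every $H$, one can find finitely many $k$-dimensional $(\eps,H)$-boxes $\bC$ and weights $w_{\bC}\ge0$ satisfying:
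\begin{enumerate}
\item[(a)] $\|1-\sum_{\bC}w_{\bC}\nu_{\bC}\|_B\le\eps$;
\item[(b)] $2|V(E,\ba)|\le\exp(\eps^2\ell^k/2)$ for every $E\in\cE$ and every $\ell$-grid $\ba$ in one of these boxes.
\end{enumerate}
Then $\cE$ is weakly rational.
\end{Proposition}

\subsection{Orthogonality to irrational nilsequences}

\begin{Lemma}\label{lem:orth}
Let $\cE$ satisfy the hypothesis of Proposition~\ref{prop:crit}. Fix $G/\Gamma$ of degree $\le s$, a modulus $q$, and a Lipschitz function $\Psi\colon G/\Gamma\times\Z/q\Z\times[0,1]\to[-1,1]$ whose integrals in the first variable vanish. Let $N_j\to\infty$, and let $g_j$ be polynomial sequences such that $\|\xi\circ g_j\|_{C^\infty[N_j]}\to\infty$ for every horizontal character $\xi\neq0$. Put $\psi_j(n)=\Psi(g_j(n)\Gamma,n\bmod q,n/N_j)$. Then for any $E_j\in\cE$,
\[
\E_{n\le N_j}1_{E_j}(n)\psi_j(n)\to0 .
\]
\end{Lemma}

\begin{proof}
Fix a non-principal ultrafilter on $\N$. It suffices to show that the limit along it is $0$. In this proof $\lim$ denotes that limit, and ``for most $j$'' means for a set of $j$ in the ultrafilter.

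\medskip\noindent\emph{Step 1: major polynomials.}
For $d\ge1$, let $\mathfrak M_d$ consist of the real sequences $(\alpha_j)$ for which there are $D,D'\in\N$ such that $\|D\alpha_j\|_{\R/\Z}\le D'N_j^{-d}$ for most $j$. This is a $\Q$-linear subspace of $\R^\N$, and $\mathfrak M_{d+1}\subset\mathfrak M_d$. Also, multiplication by an integer sequence $b_j=O(N_j)$ maps $\mathfrak M_{d+1}$ into $\mathfrak M_d$.

Call a sequence of polynomials $P_j(n)=\sum_{d\le s}\alpha_{d,j}n^d$ \emph{major} if $(\alpha_{d,j})_j\in\mathfrak M_d$ for all $d\ge1$. By the preceding remarks, the basis $\binom nd$ gives the same notion. They also show that, for fixed $W\in\N$ and integers $b_j=O(N_j)$, the sequence $P_j(b_j+Wn)$ is major if and only if $P_j$ is. Our hypothesis, applied to the multiples of $\xi$, shows that $\xi\circ g_j$ is not major for any $\xi\neq0$.

\medskip\noindent\emph{Step 2: choice of parameters.}
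Fix $\eps\in(0,1)$, let $k,\ell$ be given by the hypothesis, and put $L=\ell^k$. Consider the functions on $(G/\Gamma)^L$ of the form
\[
\Theta(x)=\max_{v\in V}\Big|\frac1L\sum_{\bi}v_{\bi}\Psi(x_{\bi},z_{\bi},t_{\bi})\Big|,
\]
where $z_{\bi},t_{\bi}$ are arbitrary and $V\subset\{0,1\}^L$ is non-empty with $2|V|\le e^{\eps^2L/2}$. Under Haar measure the summands are independent, have mean zero and are bounded by $1$. Jensen's inequality and Hoeffding's lemma give
\[
\exp\Big(\eps L\int\Theta\Big)\le\sum_{v\in V}\sum_{\pm}\int\exp\Big(\pm\eps\sum_{\bi}v_{\bi}\Psi(x_{\bi},z_{\bi},t_{\bi})\Big)dx\le2|V|e^{\eps^2L/2}\le e^{\eps^2L}.
\]
Hence $\int\Theta\le\eps$.

The functions $\Theta$ have uniformly bounded Lipschitz norms. Apply Theorem~\ref{thm:leib} to $(G/\Gamma)^L$, with $\delta$ so small that the error is at most $\eps$ for all of them. We obtain $A_0$ and a finite set $\Xi$ of non-zero tuples $(\xi_{\bi})_{\bi}$ of horizontal characters of $G$. Only now do we choose $H\ge ks|\Xi|/\eps$, together with the corresponding boxes and weights.

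\medskip\noindent\emph{Step 3: most grids are generic.}
Fix one of the boxes $\bC$. Call an $\ell$-grid $\ba$ in $\bC$ \emph{generic} if there is no $(\xi_{\bi})\in\Xi$ for which the sequence of polynomials
\begin{equation}\label{eq:comb}
m\mapsto\sum_{\bi}\xi_{\bi}\big(g_j(a_{\bi}m)\big)
\end{equation}
is major. Choose the $c_{h,i}\in C_h$ independently and uniformly. We claim that $\ba$ is generic with probability at least $1-\eps$.

Fix $(\xi_{\bi})\in\Xi$ and an index $\bi_0$ with $\xi_{\bi_0}\ne0$. Let $\alpha_{\bi,d}\in\R^\N$ be the sequence of coefficients of $n^d$ in $\xi_{\bi}\circ g_j(n)$. By Step 1, $\alpha_{\bi_0,d}\notin\mathfrak M_d$ for some $1\le d\le s$. Take a $\Q$-linear map $\pi\colon\R^\N\to\Q$ that vanishes on $\mathfrak M_d$ and has $\pi(\alpha_{\bi_0,d})=1$. If \eqref{eq:comb} is major, then
\[
\sum_{\bi}\pi(\alpha_{\bi,d})\,(c_{1,i_1}\cdots c_{k,i_k})^d=0 .
\]
The monomials here are distinct, so the left side is a non-zero polynomial of degree at most $ks$ in the variables $c_{h,i}$. By the Schwartz--Zippel lemma it vanishes with probability at most $ks/H$. Summing over $\Xi$ proves the claim.

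\medskip\noindent\emph{Step 4: the contribution of a grid.}
Put $a^*=\prod_h\max C_h$ and $\beta=d(B)/a^*$, so that $\beta\le\|\nu_{\bC}\|_B$. Define
\[
T_j(\ba)=\frac1{LN_j}\sum_{\bi}\ \sum_{m\in B,\ m\le N_j/a_{\bi}}1_{E_j}(a_{\bi}m)\psi_j(a_{\bi}m).
\]
Each $a_{\bi}$ has the distribution of $c_1\cdots c_k$, so the expectation of $T_j(\ba)$ over the random grid is $\E_{n\le N_j}\nu_{\bC}1_{E_j}\psi_j$. Since $a^*/(1+\eps)\le a_{\bi}\le a^*$, we have $|\lim T_j(\ba)|\le2\beta$ for every $\ba$. For the same reason,
\begin{equation}\label{eq:T}
|T_j(\ba)|\le\frac1{N_j}\sum_{m\in B,\ m\le N_j/a^*}\ \max_{v\in V(E_j,\ba)}\Big|\frac1L\sum_{\bi}v_{\bi}\psi_j(a_{\bi}m)\Big|+\eps\beta+o(1).
\end{equation}

Suppose that $\ba$ is generic. Let $W$ be a common multiple of $q$ and a period of $B$, and fix an integer $J\ge1+\|\Psi\|_{\rm Lip}/\eps$. Cut $(0,N_j/a^*]$ into $J$ equal intervals and each interval into residue classes modulo $W$. This splits the range of $m$ in \eqref{eq:T} into a bounded number of progressions $\{b_j+Wm':m'\in[M_j]\}$, with $b_j=O(N_j)$ and $M_j\asymp N_j$.

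On one such progression $a_{\bi}m\bmod q$ is constant, and $a_{\bi}m/N_j$ varies by at most $1/J$. By (b), the maximum in \eqref{eq:T} is therefore within $\eps$ of $\Theta_j(\tilde g_j(m')\Gamma^L)$, where $\Theta_j$ is one of the functions of Step 2 and
\[
\tilde g_j(m')=\big(g_j(a_{\bi}(b_j+Wm'))\big)_{\bi}.
\]
By genericity and Step 1, $\xi\circ\tilde g_j$ is not major for any $\xi\in\Xi$. So for most $j$ we have $\|\xi\circ\tilde g_j\|_{C^\infty[M_j]}>A_0$ for all $\xi\in\Xi$. By Step 2, the average of the maximum over the progression is then at most $3\eps$. It follows that $|\lim T_j(\ba)|\le4\eps\beta$.

Averaging over $\ba$ and using Step 3, we get $|\lim\E_{n\le N_j}\nu_{\bC}1_{E_j}\psi_j|\le6\eps\|\nu_{\bC}\|_B$. Now (a) gives
\[
|\lim\E_{n\le N_j}1_{E_j}\psi_j|\le\eps+6\eps(1+\eps).
\]
Since $\eps$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:crit}}

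The set $\N$ has a single pattern on every grid, so we may assume that $\N\in\cE$. Fix $s\ge1$ and $\eps\in(0,1)$.

For every $M$ there is an $A(M)$ such that
\begin{equation}\label{eq:unif}
|\E_{n\le N}1_E\psi|\le\eps^2
\end{equation}
whenever $E\in\cE$, $N\ge A(M)$, and $\psi$ is a balanced $(A(M),N)$-irrational virtual nilsequence of degree $\le s$ and complexity $\le2M^2$ at scale $N$. Indeed, suppose not, and take counterexamples with $A\to\infty$. There are only finitely many filtered nilmanifolds of complexity $\le2M^2$ up to isomorphism. Along a subsequence, therefore, the nilmanifold and the modulus are constant and the Lipschitz functions converge uniformly. In view of \eqref{eq:irr}, this contradicts Lemma~\ref{lem:orth}.

Choose $\mathcal F(M)\ge\max(A(M),1/\eps)$ so large that, by Theorem~\ref{thm:conv}, a $1$-bounded function of $U^{s+1}[N]$ norm at most $1/\mathcal F(M)$ has correlation at most $\eps^2$ with all virtual nilsequences of degree $\le s$ and complexity $\le2M^2$. Let $M_0$ be given by Theorem~\ref{thm:reg}. For $E\in\cE$ and $N\ge\mathcal F(M_0)$, write
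\[
1_E=F_{\rm nil}+F_{\rm sml}+F_{\rm unf},\qquad F_{\rm nil}(n)=\Phi(g(n)\Gamma,n\bmod q,n/N).
\]
After taking real parts and truncating, we may assume that $0\le\Phi\le1$. Put
\[
\rho(n)=\int_{G/\Gamma}\Phi(x,n\bmod q,n/N)\,dx,\qquad\psi=F_{\rm nil}-\rho .
\]
Both $\psi$ and $\rho\psi$ are balanced and have complexity $\le2M^2$. We apply \eqref{eq:unif} to the pairs $(E,\psi)$ and $(\N,\rho\psi)$ and obtain
\[
\E_{n\le N}\psi^2=\E_{n\le N}\psi\,(1_E-\rho-F_{\rm unf}-F_{\rm sml})\le3\eps^2+\eps\,(\E_{n\le N}\psi^2)^{1/2}.
\]
Hence $\E_{n\le N}\psi^2\le9\eps^2$. Moreover, $\rho$ is uniformly within $\eps$ of $\gamma^{[N]}$ for a step function $\gamma$ of level $Q=M_0!\lceil M_0/\eps\rceil$. By (G1),
\[
\|1_E-\gamma^{[N]}\|_{U^{s+1}[N]}\ll_s\eps^{1/2^{s+1}}.
\]
Finally, replace $Q$ by a multiple exceeding $\mathcal F(M_0)$. Then for $N<\mathcal F(M_0)$ every function $[N]\to[0,1]$ has the form $\gamma^{[N]}$. \qed

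\section{The structure theorem for unions of level sets}\label{sec:A}

We first show that a shortage of values produces boxes on which $f$ is constant, using only primes from a range that starts as late as we please.

\begin{Lemma}\label{lem:few}
Let $f$ be multiplicative. Let $D\subset\N$ have upper logarithmic density $\delta>0$ and satisfy $|f(D\cap[N])|=o(N)$. Assume that $D=\N$ or that no coordinate of $f$ vanishes on $D$. Then for all $\eps>0$ and $H,y\ge2$ there are $Y>y$ and a finite collection $\mathcal C$ of disjoint finite sets with the following properties. Here $B$ is the set of integers with no prime factor in $(y,Y]$.
\begin{enumerate}
\item[(1)] Each $C\in\mathcal C$ consists of integers all of whose prime factors lie in $(y,Y]$. The pair $(C;B)$ is an $(\eps,H)$-box, and $f$ is constant on $C$.
\item[(2)] The set $U=\bigcup_{C\in\mathcal C}\bigcup_{a\in C}aB$ has density at least $\delta/4$.
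\end{enumerate}
\end{Lemma}

\begin{proof}
Let $u$ range over the integers with no prime factor above $y$, and put $\Pi=\sum_u1/u=\prod_{p\le y}(1-1/p)^{-1}$. Let $D_u$ be the set of $a$ that have no prime factor $\le y$ and satisfy $ua\in D$. Writing $\overline\delta$ for upper logarithmic density, we have $\delta\le\sum_u\overline\delta(D_u)/u$ by Fatou's lemma. So $\overline\delta(D_u)\ge\delta/\Pi$ for some $u$, and if $D=\N$ we may take $u=1$. In either case no coordinate of $f(u)$ vanishes. Since $f(ua)=f(u)f(a)$ for $a\in D_u$, it follows that $|f(D_u\cap[N])|=o(N)$.

Partition $D_u\cap[Y]$ into classes according to the value $f(a)$ and the integer $i\ge0$ with $(1+\eps)^i\le a<(1+\eps)^{i+1}$. The sum of $1/a$ over the classes with fewer than $H$ elements is at most
\[
\sum_{i:\,(1+\eps)^i\le Y}\frac{H\,\big|f\big(D_u\cap[1,(1+\eps)^{i+1}]\big)\big|}{(1+\eps)^i}=o(\log Y).
\]
Let $\mathcal C$ consist of the other classes, so that (1) holds. There are arbitrarily large $Y$ for which the sum of $1/a$ over these classes is at least $\delta\log Y/(2\Pi)$. The sets $aB$ are disjoint, and for large $Y$ Mertens' theorem gives
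\[
d(B)=\Pi\prod_{p\le Y}(1-1/p)\ge\frac{\Pi}{2\log Y}.
\]
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume (i) or the hypothesis in the last sentence of the theorem. Then Lemma~\ref{lem:few} applies, with $D=\N$ or $D=E(f,K)$ respectively. To prove (ii) we check the hypothesis of Proposition~\ref{prop:crit} with $k=1$ and $\ell\ge2\eps^{-2}\log4$.

Given $H$, apply the lemma to $J$ consecutive disjoint ranges of primes. This gives periodic sets $U_1,\dots,U_J$ of density at least $\delta/4$. Their periods are pairwise coprime, so they are independent with respect to density. The function
\[
\frac1J\sum_{i=1}^J\frac{1_{U_i}}{d(U_i)}
\]
therefore has mean $1$ and variance at most $4/(\delta J)$. Each $1_{U_i}$ is a sum of functions $|C|\nu_{(C;B)}$, so (a) holds once $J\ge4/(\delta\eps^2)$. If $a\in C$ and $m\in B$, then $f(am)=f(a)f(m)$ does not depend on $a$. Hence each preimage under $f$ has at most two patterns on a grid, and (b) holds.

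We have seen that (ii) implies (iii). Suppose that (i) fails, so that $|f([N_j])|\ge cN_j$ for some $c>0$ and $N_j\to\infty$. At least $cN_j/2$ of the non-empty sets $E(f,z)\cap[N_j]$ have at most $2/c$ elements. By Dirichlet's approximation theorem, for each of these sets there is a positive integer $h\le6^{2/c}$ such that $\cos(2\pi nh\sqrt2)\ge1/2$ for all its elements $n$. Passing to a subsequence, we find $c'>0$ and a single $h$ that works for all $z$ in a set $Z_j\subset f([N_j])$ with $|Z_j|\ge c'N_j$. We may also assume that $N_{j-1}\le c'N_j/2$.

Put $\theta=h\sqrt2$ and $Z_j'=Z_j\setminus f([N_{j-1}])$. Then
\[
\sum_{n\le N_j,\ f(n)\in Z_j'}\cos(2\pi n\theta)\ge c'N_j/4 .
\]
Let $K_1=\emptyset$. Inductively, one of the two choices $K_j=K_{j-1}$ and $K_j=K_{j-1}\cup Z_j'$ gives
\[
\Big|\sum_{n\le N_j,\ f(n)\in K_j}\cos(2\pi n\theta)\Big|\ge c'N_j/8 .
\]
The set $K=\bigcup_jK_j$ satisfies $K\cap f([N_j])=K_j$ for all $j$, so (iii) fails.
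\end{proof}

\section{The dichotomy theorem for target sets}\label{sec:B}

\begin{Lemma}\label{lem:patterns}
Suppose that $K\subset\C^r$ shatters no $k_0$-cube. Put $k=k_0+r$, and let $\ell$ be large in terms of $k$ and $\eps$. Then for any points $u_{h,i}\in\C^r$, where $h\in[k]$ and $i\in[\ell]$, the number of distinct vectors
\[
\big(1_K(t\,u_{1,i_1}\cdots u_{k,i_k})\big)_{\bi\in[\ell]^k},\qquad t\in\C^r,
\]
is at most $\frac12\exp(\eps^2\ell^k/2)$.
\end{Lemma}

\begin{proof}
Suppose not. The Sauer--Shelah lemma \cite{Sa,Sh} says that a set of more than $\sum_{i<d}\binom Li$ vectors in $\{0,1\}^L$ realizes all patterns on some $d$ coordinates. So our vectors realize all patterns on a subset of $[\ell]^k$ of density at least $c(\eps)>0$. By a theorem of Erd\H os \cite{Er}, for large $\ell$ every subset of this density contains a product of $k$ two-element sets. Thus there are points $v_{h,0},v_{h,1}\in\C^r$ such that every function $\{0,1\}^k\to\{0,1\}$ has the form
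\[
\omega\mapsto1_K(t\,v_{1,\omega_1}\cdots v_{k,\omega_k}).
\]
This property persists for the remaining variables if some of the $\omega_h$ are frozen.

Let $v$ denote the product of the frozen factors, starting with $v=(1,\dots,1)$. As long as there are an unfrozen $h$ and an $\omega_h$ such that $v_{h,\omega_h}$ vanishes in a coordinate where $v$ does not, freeze $\omega_h$ at this value. The process stops after at most $r$ steps. For each of the remaining indices $h$, of which there are at least $k_0$, we can then find $x_h$ with $v\,v_{h,1}=v\,v_{h,0}\,x_h$. With products taken over these $h$,
\[
v\prod_hv_{h,\omega_h}=\Big(v\prod_hv_{h,0}\Big)\prod_hx_h^{\omega_h}.
\]
So $K$ shatters a $k_0$-cube, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (i). Given $\eps$, take $k$ and $\ell$ as in Lemma~\ref{lem:patterns}, and choose $\eta>0$ with $(1+\eta)^k\le1+\eps$. Let $H$ be given. By a \emph{block} we mean the set $C$ of all primes in an interval $((1+\eta)^i,(1+\eta)^{i+1}]$, provided that $|C|\ge H$. By the prime number theorem, all large primes lie in blocks.

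Let $U_C$ be the set of integers $pm$, where $p\in C$ and $m$ has no prime factor in $C$. These periodic sets are independent with respect to density, and
\[
\sum_Cd(U_C)=\sum_C\ \sum_{p\in C}\frac1p\prod_{p'\in C}\Big(1-\frac1{p'}\Big)=\infty .
\]
Choose disjoint finite collections of blocks $\mathcal C_1,\dots,\mathcal C_k$ for which the sums $\Lambda_h=\sum_{C\in\mathcal C_h}d(U_C)$ satisfy $\prod_h(1+1/\Lambda_h)\le1+\eps^2$. Then the function
\[
\prod_{h=1}^k\Big(\frac1{\Lambda_h}\sum_{C\in\mathcal C_h}1_{U_C}\Big)
\]
has mean $1$ and variance at most $\eps^2$. It is a positive combination of the functions
\[
1_{U_{C_1}}\cdots1_{U_{C_k}}=|C_1|\cdots|C_k|\,\nu_{(C_1,\dots,C_k;B)},\qquad C_h\in\mathcal C_h,
\]
where $B$ is the set of integers with no prime factor in $C_1\cup\dots\cup C_k$. This gives condition (a) of Proposition~\ref{prop:crit}. For any multiplicative $f$, any grid in such a box and any $m\in B$, we have $f(a_{\bi}m)=f(m)f(c_{1,i_1})\cdots f(c_{k,i_k})$. So Lemma~\ref{lem:patterns} gives (b), and (ii) follows. We have seen that (ii) implies (iii).

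Now suppose that (i) fails, and fix $N$. Let $q_1,\dots,q_k$ be the prime powers $p^e\le N$ with $p\le\sqrt N$. Take $x_1,\dots,x_k$ defining a shattered $k$-cube, and set $f(q_i)=x_i$. Distinct integers $m<\sqrt N$ then correspond to distinct vertices of the cube. For each prime $p\in(\sqrt N,N]$ we can therefore choose $f(p)$ so that $\{m\le N/p:f(p)f(m)\in K\}$ is any prescribed set. Thus $E(f,K)$ can be prescribed arbitrarily on
\[
T_N=\{pm\le N:p>\sqrt N\},
\]
and it does not change on $[N]\setminus T_N$.

Given an irrational $\theta$, prescribe first the set $\{n\in T_N:\cos(2\pi n\theta)>0\}$ and then its complement in $T_N$. The two resulting values of $\sum_{n\le N}1_{E(f,K)}(n)\cos(2\pi n\theta)$ differ by $\sum_{n\in T_N}|\cos(2\pi n\theta)|$. This is $\gg N$, because $|T_N|\sim N\log2$, while the inequality $|\cos(2\pi n\theta)|<1/2$ holds on a set of density $1/3$. So (iii) fails.
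\end{proof}

\section{The rational part}\label{sec:rat}

\subsection{Profiles}

A measurable function $\phi\colon\X\to[0,1]$ is the \emph{profile} of $E$ along $N_j\to\infty$ if
\[
\E_{n\le N_j}1_E(n)\gamma^{[N_j]}(n)\to\int_\X\phi\gamma
\]
for all step functions $\gamma$. By weak compactness, every set has a profile along a subsequence of any given sequence of scales.

\begin{Lemma}\label{lem:profile}
Let $E$ be weakly rational, with profile $\phi$ along $(N_j)$. For every step function $\gamma$ and every $s\ge2$,
\[
\limsup_j\|1_E-\gamma^{[N_j]}\|_{U^s[N_j]}^{2^s}\ll_s\|\phi-\gamma\|_1 .
\]
\end{Lemma}

\begin{proof}
Fix $\eps>0$. Take step functions $\gamma_j$ of a fixed level $Q$ with $\|1_E-\gamma_j^{[N_j]}\|_{U^s[N_j]}\le\eps$. We may assume that $\gamma$ also has level $Q$. Let $F_j=\gamma^{[N_j]}-\gamma_j^{[N_j]}$, extended by zero, and consider its dual function
\[
\mathcal D_j(n)=\frac{N_j}{\kappa_{s,N_j}}\sum_{\mathbf h\in\Z^s}\ \prod_{\omega\neq0}F_j(n+\omega\cdot\mathbf h).
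\]
Then $\E_{n\le N_j}F_j\mathcal D_j=\|F_j\|_{U^s[N_j]}^{2^s}$. By the Gowers--Cauchy--Schwarz inequality,
\[
\big|\E_{n\le N_j}(1_E-\gamma_j^{[N_j]})\mathcal D_j\big|\le\eps .
\]
We have $|\mathcal D_j|\ll_s1$. Since $F_j(n+Q)=F_j(n)$ for all but $O_Q(1)$ integers $n$, we also have $|\mathcal D_j(n+Q)-\mathcal D_j(n)|\ll_{s,Q}1/N_j$. So, to any given accuracy and for large $j$, the function $\mathcal D_j$ is constant on the cells of some level that does not depend on $j$. The definition of the profile now gives
\[
\limsup_j\big|\E_{n\le N_j}(1_E-\gamma^{[N_j]})\mathcal D_j\big|\ll_s\|\phi-\gamma\|_1 .
\]
Hence $\limsup_j\|F_j\|_{U^s[N_j]}^{2^s}\le\eps+O_s(\|\phi-\gamma\|_1)$. Use the triangle inequality and let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{proof}[Proof of (a)]
Under the hypothesis, $E$ has a profile $\phi$ along the full sequence of scales, and $\phi(x,t)$ does not depend on $t$. Choose periodic functions $\gamma_l$ with values in $[0,1]$ such that $\|\phi-\gamma_l\|_1\to0$. They form a Cauchy sequence for $\|\cdot\|_B$. Define $\rho=\gamma_l$ on the $l$-th member of a partition of $\N$ into sufficiently rapidly growing intervals. Then $\|\rho-\gamma_l\|_B\to0$, so $\rho$ is Besicovitch rationally almost periodic. By Lemma~\ref{lem:profile} and (G1), $1_E-\rho$ is uniform.
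\end{proof}

For part (b), call a measurable $\phi\colon\X\to[0,1]$ \emph{$f$-invariant} if, whenever $f(a)=f(b)$, we have
\[
\phi(ax,at)=\phi(bx,bt)
\]
for almost every $(x,t)$ such that $t\le1/\max(a,b)$ and no prime factor of $ab$ divides $x$.

Every profile of $E=E(f,K)$ is $f$-invariant. Indeed, $1_E(am)=1_E(bm)$ for $m$ coprime to $ab$. Sum this identity over the $m$ in a residue class with $m/N_j$ in an interval, and use the fact that $(x,t)\mapsto(ax,at)$ is injective and preserves measure.

For a step function $\gamma$ and real $N\ge1$, put
\[
\Delta_N(\gamma)=\frac1N\sum_{a\le N}\ \mathop{\E}_{b\le N:\ f(b)=f(a)}\big|\gamma(a,a/N)-\gamma(b,b/N)\big| ,
\]
where the inner symbol denotes an average. Note that $\Delta_N(\gamma)-\Delta_{\lfloor N\rfloor}(\gamma)\to0$.

\begin{Lemma}\label{lem:inv}
If $\phi$ is $f$-invariant and $\gamma$ is a step function, then
\[
\limsup_{Y\to\infty}\frac1{\log Y}\int_1^Y\Delta_N(\gamma)\frac{dN}N\le2\|\phi-\gamma\|_1 .
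\]
\end{Lemma}

\begin{proof}
Let $\gamma$ have level $Q$. Let $B_Y$ be the set of $x\in\widehat\Z$ that are congruent to $1$ modulo $Q$ and are divisible by no prime $p\le Y$. Its measure is $\beta_Y\asymp_Q1/\log Y$. Put $F=|\phi-\gamma|$ and $\overline F(x)=\int_0^1F(x,t)\,dt$.

Suppose that $f(a)=f(b)$. For almost all $x\in B_Y$ and $N\in[\max(a,b),Y]$, invariance gives
\[
|\gamma(a,a/N)-\gamma(b,b/N)|\le F(ax,a/N)+F(bx,b/N).
\]
The weights in $\Delta_N$ are symmetric in $a$ and $b$. Averaging over $x$, we therefore get
\[
\int_1^Y\Delta_N(\gamma)\frac{dN}N\le\frac2{\beta_Y}\sum_{a\le Y}\int_{B_Y}\int_a^YF(ax,a/N)\frac{dN}{N^2}\,dx\le\frac2{\beta_Y}\sum_{a\le Y}\int_{aB_Y}\overline F .
\]
It remains to show that $w_Y=(\beta_Y\log Y)^{-1}\sum_{a\le Y}1_{aB_Y}$ tends to $1$ weak-$*$ in $L^\infty(\widehat\Z)$. The sets $aB_Y$ are disjoint, so the $w_Y$ are uniformly bounded. Let $P$ be a function of period $q\le Y$. Every $x\in B_Y$ is invertible modulo $q$, and so $\sum_{a\le Y}P(ax)/a=\log Y\int P+O_P(1)$. Averaging over $x\in B_Y$ gives $\int w_YP\to\int P$, as required.
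\end{proof}

\begin{proof}[Proof of (b)]
Let $\operatorname{dist}(\gamma)$ be the $L^1$ distance from $\gamma$ to the set of $f$-invariant functions. For any two step functions,
\[
\Delta_N(\gamma)\le\Delta_N(\gamma')+2\|\gamma-\gamma'\|_1+o(1).
\]
Take $\gamma'$ arbitrarily close to an invariant function that nearly attains $\operatorname{dist}(\gamma)$, and apply Lemma~\ref{lem:inv} and Markov's inequality to $\gamma'$. This shows that for each $\eta>0$ the set
\[
\{N\in\N:\Delta_N(\gamma)>2\operatorname{dist}(\gamma)+\eta\}
\]
has logarithmic density zero. A diagonal argument yields a set $\mathcal N$ of logarithmic density $1$ such that $\limsup_{N\in\mathcal N}\Delta_N(\gamma)\le2\operatorname{dist}(\gamma)$ for each of the countably many step functions with rational values.

In a given infinite subset of $\mathcal N$, choose $N_j\to\infty$ along which $E$ has a profile $\phi$. Take rational-valued step functions $\gamma_l$ with $\|\phi-\gamma_l\|_1\le1/l$. As $\phi$ is invariant, $\limsup_j\Delta_{N_j}(\gamma_l)\le2/l$. Let $l(j)\to\infty$ slowly, and let $\Phi_j(z)$ be the average of $\gamma_{l(j)}^{[N_j]}$ over $E(f,z)\cap[N_j]$, or $0$ if this set is empty. Then
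\[
\E_{n\le N_j}\big|\Phi_j\circ f-\gamma_{l(j)}^{[N_j]}\big|\le\Delta_{N_j}(\gamma_{l(j)})\to0 .
\]
If $l(j)$ grows slowly enough, it follows that $\limsup_j\E_{n\le N_j}|\Phi_j\circ f-\gamma_l^{[N_j]}|\le1/l$ for every $l$. So the sequence $\Phi_j\circ f$ is locally rational. By Lemma~\ref{lem:profile} and (G1), $\|1_E-\Phi_j\circ f\|_{U^s[N_j]}\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

Put $\mathbb D(f,g)^2=\sum_p(1-\operatorname{Re}f(p)\overline{g(p)})/p$. We use two known results about a multiplicative function $g\colon\N\to S^1$.
\begin{enumerate}
\item[(M1)] The function $g$ is aperiodic if and only if it is uniform, and if and only if $\mathbb D(g,\chi n^{it})=\infty$ for all Dirichlet characters $\chi$ and all $t\in\R$. This is due to Delange and to Frantzikinakis and Host \cite{FH1}; see \cite[Section 2.5]{BKLR1}.
\item[(M2)] There are $z_N\in S^1$ such that the distribution of $z_Ng(n)$, $n\in[N]$, converges weakly. The limit has no atoms unless $\sum_{p:\,g(p)^m\ne1}1/p<\infty$ for some $m\in\N$. See \cite[Theorem 8.9]{El}.
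\end{enumerate}

We first claim that for every $z\in S^1$,
\begin{equation}\label{eq:punct}
\lim_{\eta\to0}\overline d\big(\{n:0<|f(n)-z|<\eta\}\big)=0 .
\end{equation}
This is clear if the limit in (M2) for $f$ has no atoms. Otherwise, take $m$ as in (M2). Outside a set of arbitrarily small upper density, $n$ is the product of a bounded factor and a coprime squarefree factor whose primes satisfy $f(p)^m=1$. So $f$ takes only finitely many values outside this set, and \eqref{eq:punct} follows again.

By (M1) and the triangle inequality for $\mathbb D$, the integers $j$ such that $f^j$ is not aperiodic form a subgroup $\Lambda$ of $\Z$. Let $\mathbb H\subset S^1$ be its annihilator. It is $S^1$ in case (a) and the group of $k$-th roots of unity in case (b). In both cases put $\rho=\int_{\mathbb H}1_I(\zeta f)\,d\zeta$.

Fix $\eps>0$. Take a continuous $[0,1]$-valued function that equals $1_I$ outside small punctured neighbourhoods of the endpoints of $I$, and approximate it uniformly by a trigonometric polynomial $T(z)=\sum_jc_jz^j$. By \eqref{eq:punct}, this can be done so that
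\[
\Big\|1_E-\sum_jc_jf^j\Big\|_B\le\eps,\qquad\Big\|\rho-\sum_{j\in\Lambda}c_jf^j\Big\|_B=\Big\|\int_{\mathbb H}(1_I-T)(\zeta f)\,d\zeta\Big\|_B\le\eps .
\]
By (M1), $\sum_{j\notin\Lambda}c_jf^j$ is uniform. Since $\eps$ is arbitrary, (G1) shows that $1_E-\rho$ is uniform.

To see that $\rho$ is locally rational, it suffices to approximate each $g=f^j$, $j\in\Lambda$, in mean on $[N]$ by a function that is constant on cells of bounded level. Let $\mathbb D(g,\chi n^{it})<\infty$, and let $y$ exceed the modulus of $\chi$. Let $a(n)$ be the largest divisor of $n$ with no prime factor above $y$. Then
\[
g(n)=\Big(g(a(n))\,a(n)^{-it}\,\chi\big(n/a(n)\big)\Big)\cdot N^{it}(n/N)^{it}\cdot e^{i\vartheta(n)} .
\]
Here $\vartheta$ is the additive function that vanishes on powers of primes $p\le y$ and, for $p>y$, takes at $p^e$ the principal argument of $g(p^e)\overline{\chi(p^e)}p^{-iet}$. The first factor is Besicovitch rationally almost periodic, because it is periodic on each of the periodic sets $\{n:a(n)=a\}$, whose densities sum to $1$. The second factor is a constant times a fixed continuous function of $n/N\in(0,1]$. By the Tur\'an--Kubilius inequality, the variance of $\vartheta$ on $[N]$ is $O(\sum_{p,e}\vartheta(p^e)^2/p^e)$, and this tends to $0$ as $y\to\infty$. So the third factor is close in mean to a constant depending on $N$. This gives the required approximation.

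Finally, if $|I|<1/k$, then at most one $k$-th root of $f(n)^k$ lies in $I$, and so $\rho=\frac1k1_R$. \qed

\begin{Remark}\label{rem:recover}
Let $E=E(f,z)$ be as in Theorem~\ref{thm:old}, with $z\ne0$. (For $z=0$ the set $E$ is itself rational.) One may assume that $f$ has no zeros \cite[Section 2.4]{BKLR1}. Since $\C\setminus\{0\}$ and $S^1$ are isomorphic as abstract groups, one may then assume that $f$ takes values in $S^1$. As $d(E)>0$, (M2) shows that $f(p)^m=1$ outside a set of primes with convergent sum of reciprocals. So we are in case (b), with $\mathbb D(f^k,\chi n^{it})<\infty$. Taking powers forces $t=0$, and then $f(p)^k=\chi(p)$ outside another such set of primes. By \cite{DD}, $f^k$ is Besicovitch rationally almost periodic. Thus Theorem~\ref{thm:D} with $I=\{z\}$ gives Theorem~\ref{thm:old}, with $R=E(f^k,z^k)$.
\end{Remark}

\section{Applications to Ergodic Theory and Uniform Distribution}\label{sec:app}

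\subsection{Proof of Corollary~\ref{cor:E}}

The second condition implies the first, as one sees from the rotation on $u$ points. For the converse we follow the scheme of \cite{BKLR1,BKLR3}. Put
\[
\alpha(n)=\mu\big(A\cap T^{-p_1(n)}A\cap\dots\cap T^{-p_\ell(n)}A\big).
\]
We use three known facts.
\begin{enumerate}
\item[(R1)] There is an $s$ such that $|\E_{n\le N}F(n)\alpha(n-h)|\ll\|F\|_{U^s[N]}+o(1)$, uniformly for $|F|\le1$ \cite[Lemma 3.5]{FHK}. (Uniformity in $F$ follows from the statement for a fixed $F$, by concatenating counterexamples along a sparse sequence of scales.)
\item[(R2)] The sequence $\alpha$ is the sum of a uniform limit of basic nilsequences and a sequence with $\|\cdot\|_B=0$ \cite{Le}. In particular, it has a mean on every progression.
\item[(R3)] There is a $c>0$ such that the mean of $\alpha$ on $u\N$ is at least $3c$ for every $u\in\N$. This is the uniform polynomial Szemer\'edi theorem; see \cite{BHMP} and \cite[Section 4]{FHK}.
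\end{enumerate}

By (R2), there is a basic nilsequence $\beta(n)=\Phi(g^nx)$ whose mean on every progression is within $c$ of that of $\alpha$. The orbit closure of $x$ has finitely many connected components, say $u$, and all positive powers of $g^u$ are uniquely ergodic on the component containing $x$. So $\beta$ has the same mean on all progressions contained in $u\N$. By (R3), the mean of $\alpha$ on each of these progressions is at least $c$. Since $\alpha\ge0$, we obtain
\[
\E_{n\le N}\gamma^{[N]}(n)\alpha(n-h)\ge c\,\E_{n\le N}\gamma^{[N]}(n)1_{u\Z+h}(n)-o(1),
\]
uniformly over step functions $\gamma$ of any fixed level. Because $E$ is weakly rational, (R1) and (G2) allow us to replace $\gamma^{[N]}$ by $1_E$ on both sides, with an arbitrarily small error. Hence
\[
\E_{n\le N}1_{E-h}(n)\alpha(n)\ge c\,\frac{|(E-h)\cap u\N\cap[N]|}N-o(1).
\]
Both versions of the corollary follow. \qed

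\subsection{Uniform distribution along almost all level sets}

The next corollary shows that typical level sets exhibit cancellation relative to their own size, even when all of them have density zero. K\'atai \cite{Ka} proved the uniform distribution of $p(n)+a(n)$ for additive functions $a$. Here $a$ is replaced by an arbitrary function of, for example, $\tot(n)$.

\begin{Corollary}\label{cor:ud}
Let $f\colon\N\to\C^r$ be multiplicative with $|f([N])|=o(N)$, and let $p$ be a real polynomial with an irrational non-constant coefficient. Then
\[
\sum_{z\in f([N])}\Big|\sum_{n\le N,\ f(n)=z}e(p(n))\Big|=o(N).
\]
Consequently, $p(n)+\Theta(f(n))$ is uniformly distributed modulo $1$ for every function $\Theta\colon\C^r\to\R$.
\end{Corollary}

\begin{proof}
Any finite family of complex numbers $c_z$ satisfies $\sum_z|c_z|\le4\sup_K|\sum_{z\in K}c_z|$. So the first claim follows from Theorem~\ref{thm:A} and \eqref{eq:weyl}. The second follows by applying the first to the non-zero integer multiples of $p$ and using Weyl's criterion.
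\end{proof}

\end{document}
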